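\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{crit}{Criterion}[section]
\newenvironment{demo}[1][Proof]{\par\medskip\noindent{\it #1. }}{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}_a}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Essential self-adjointness for combinatorial Schr\"odinger operators:\\
a necessary and sufficient completeness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Keywords:} locally finite graph; Schr\"odinger operator; essential self-adjointness; complete metric; minimax theorem.}
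\footnotetext{\textbf{Math Subject Classification (2020):} 47B25, 05C63, 05C50, 35J10, 39A12.}}

\begin{abstract}
We determine the locally finite graphs and the conductances $a$ for which every Schr\"odinger operator $\Delta_{1,a}+W$ that is bounded from below is essentially self-adjoint. This happens if and only if there are edge lengths $p$ whose path metric is complete and for which the matrix $(a_{x,y}p_{x,y}^2)$ is bounded on $l^2$. On trees and planar graphs the second requirement reduces to $\sup_x\sum_y a_{x,y}^2p_{x,y}^4<\infty$. The lengths $a_{x,y}^{-1/2}(\deg x\,\deg y)^{-1/4}$ meet it on every graph, and the exponent $1/4$ is optimal. Necessity is proved by a minimax argument. We also treat quadratic forms that are unbounded from below, and we obtain on non complete graphs the optimal logarithmic corrections to the inverse square criterion.
\end{abstract}

\section{Introduction}

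This article is concerned with the relation between completeness and essential self-adjointness on infinite graphs. Torki-Hamza \cite[Theorems 6.1 and 6.2]{To} considered a graph of bounded degree which is complete for the distance $\delta_a$ given by the edge lengths $a_{x,y}^{-1/2}$. She proved that every Schr\"odinger operator $\Delta_{1,a}+W$ that is bounded from below is essentially self-adjoint, and hence so is every Laplacian $\Delta_{\omega,c}$ with $c_{x,y}=a_{x,y}\omega_x\omega_y$. Our main result, Theorem \ref{main}, replaces her two hypotheses by a single one, which is \emph{necessary and sufficient} for either conclusion on any locally finite graph.

Statements of this kind go back to Glazman, Povzner and Wienholtz in $\R^n$, to Gaffney and Roelcke on manifolds, and to Wouk \cite{Wo} for Jacobi matrices; see \cite{BMS,KMN} for the history. On graphs, magnetic fields were included in \cite{CTT3,Mi1}. The bound on the degree was removed by replacing $\delta_a$ with an \emph{intrinsic} metric. This is due to Huang, Keller, Masamune and Wojciechowski \cite{HKMW} for Laplacians, and to G\"uneysu, Keller and Schmidt \cite{GKS} for semibounded Schr\"odinger operators; see also Schmidt \cite{Sch} and Kostenko, Malamud and Nicolussi \cite{KMN}. Operators that are not semibounded are studied in \cite{MT,Mi2}, and non complete graphs in \cite{CTT2,MT,Sch}. Some of these papers allow graphs that are not locally finite, which we do not consider.

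These criteria are sufficient conditions. Characterizations are known for birth-death chains and star-like graphs \cite{IKMW}. The closest general result of converse type that we know is due to Puchert and is presented in \cite{Sch}. It fixes $c$, lets the finite measure vary, and relates uniqueness to intrinsic metrics with finite balls. In our problem $a$ is fixed, so that $c$ varies with the measure.

We call an edge length $p$ \emph{admissible} if the matrix $(a_{x,y}p_{x,y}^2)$ is bounded on $l^2$. An intrinsic metric for $\Delta_{1,a}$ requires instead a bound on the row sums of this matrix, which is more restrictive. For example, on the tree whose vertices of generation $n$ have $b_n$ children, with $a\equiv1$, a complete intrinsic metric requires $\sum b_n^{-1/2}=\infty$. The exact condition turns out to be $\sum b_n^{-1/4}=\infty$.

Section 2 contains the definitions.

In Section 3, we show that a complete admissible length gives essential self-adjointness, even when the quadratic form is only bounded from below by a negative multiple of the squared distance to a fixed vertex.

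Section 4 contains the central argument. Given $w\geq0$, we characterize the graphs on which all operators $H\geq w$ are essentially self-adjoint. When suitable cut-off functions do not exist, a minimax theorem produces a Laplacian of finite volume which is not essentially self-adjoint.

In Section 5, we prove the main theorem, deduce explicit criteria and show that they are sharp.

Section 6 deals with non complete graphs. We lower the threshold $1/(2D^2)$ of \cite{MT,Sch}, where $D$ is the distance to the boundary, by the iterated logarithmic terms that G.~and I.~Nenciu \cite{NN} found for domains of $\R^n$.

\section{Preliminaries}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph without loops or multiple edges, and $\deg x$ is the number of neighbors $y\sim x$. We fix $a:E\to(0,\infty)$ and put $a_{x,y}=0$ when $\{x,y\}\notin E$. We write $C_0(V)$ for the complex functions of finite support, $\one_x$ for the indicator of a vertex, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of the unweighted space $l^2(V)$. Values of functions are written $f(x)$ or $f_x$, and $|df|$ is the function $\{x,y\}\mapsto|f_x-f_y|$ on $E$.

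\begin{defi}
We denote by $\Ha$ the set of Hermitian matrices $H=(h_{x,y})_{x,y\in V}$ such that $|h_{x,y}|\leq a_{x,y}$ for $x\neq y$. They are regarded as operators in $l^2(V)$ with domain $C_0(V)$. For $w:V\to\R$, we write $H\geq w$ if $\langle Hg,g\rangle\geq\sum_x w_x|g_x|^2$ for all $g\in C_0(V)$.
\end{defi}

The adjoint $H^\star$ acts by the same matrix on $\{v\in l^2(V);\ Hv\in l^2(V)\}$. The standard tests (see \cite[Section X.1 and Theorem X.26]{RS}) therefore read as follows.

\begin{crit}\label{crit}
An operator $H\in\Ha$ is essentially self-adjoint if and only if the equations $Hv=\pm iv$ have no nonzero solution in $l^2(V)$. If $H\geq\varepsilon$ for a constant $\varepsilon>0$, these equations may be replaced by $Hv=0$.
\end{crit}

For $u:V\to[0,\infty)$ and a function $f$ on $V$, we set
\[
Q_u(f)=\sum_{\{x,y\}\in E}a_{x,y}\,u_xu_y\,|f_x-f_y|^2 .
\]
A \emph{weight} is a function $\omega:V\to(0,\infty)$. For $c:E\to(0,\infty)$, the Laplacian
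\[
(\Delta_{\omega,c}f)(x)=\frac1{\omega_x^2}\sum_{y\sim x}c_{x,y}(f_x-f_y)
\]
acts in $l^2(V,\omega^2)$, with domain $C_0(V)$. We say that it is \emph{associated with $a$} if $c_{x,y}=a_{x,y}\omega_x\omega_y$. Every Laplacian is associated with exactly one $a$. By \cite[Proposition 2.1]{To}, the unitary map $f\mapsto\omega f$ then transforms $\Delta_{\omega,c}$ into the Schr\"odinger operator
\[
H_\omega=\Delta_{1,a}-\frac{\Delta_{1,a}\,\omega}{\omega}\in\Ha ,
\]
which satisfies
\begin{equation}\label{ground}
H_\omega\,\omega=0,\qquad \langle H_\omega(\omega f),\omega f\rangle=Q_\omega(f)\quad\text{for } f\in C_0(V).
\end{equation}
The same map transforms $\Delta_{\omega,c}+W$, with $W$ real and with or without a magnetic field, into an operator $H\in\Ha$ such that $H\geq W$.

A \emph{length} is a function $p:E\to(0,\infty)$. We denote its path metric by $d_p$, and call $p$ \emph{complete} if $(V,d_p)$ is complete. A \emph{ray} is an infinite path without repeated vertices. By the discrete Hopf--Rinow theorem \cite[Theorem A.1]{HKMW}, $p$ is complete if and only if all balls are finite, if and only if all rays have infinite length.

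Let $\B=\{u:V\to[0,\infty);\ \|u\|\leq1\}$. For a nonnegative function $p$ on $E$, put
\[
\|p\|_a=\sup_{u\in\B}\Big(2\sum_{\{x,y\}\in E}a_{x,y}\,p_{x,y}^2\,u_xu_y\Big)^{1/2}\in[0,\infty].
\]
Thus $\|p\|_a^2$ is the operator norm of the matrix $(a_{x,y}p_{x,y}^2)$ on $l^2(V)$. The map $p\mapsto\|p\|_a$ is homogeneous and monotone, and it is countably subadditive by Minkowski's inequality. The choice $u=(\one_x+\one_y)/\sqrt2$ gives
\begin{equation}\label{edge}
p_{x,y}\leq\|p\|_a\,a_{x,y}^{-1/2}.
\end{equation}

\begin{defi}
A length $p$ is \emph{admissible} if $\|p\|_a<\infty$. The pair $(G,a)$ is \emph{spectrally complete} if it has a complete admissible length.
\end{defi}

A length $p$ is \emph{intrinsic} for $\Delta_{\omega,c}$ if $\sum_{y\sim x}c_{x,y}p_{x,y}^2\leq\omega_x^2$ for all $x$. The intrinsic path metrics of \cite{HKMW} are the metrics $d_p$ of such lengths. The next statement is Schur's test.

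\begin{prop}\label{schur}
If $p$ is intrinsic for a Laplacian associated with $a$, then $\|p\|_a\leq1$.
\end{prop}

\begin{demo}
Since $2u_xu_y\leq\frac{\omega_y}{\omega_x}u_x^2+\frac{\omega_x}{\omega_y}u_y^2$, we have
\[
2\sum_{\{x,y\}\in E}a_{x,y}p_{x,y}^2u_xu_y\leq\sum_x\frac{u_x^2}{\omega_x^2}\sum_{y\sim x}c_{x,y}p_{x,y}^2\leq\|u\|^2 .
\]
\end{demo}

\section{Extension of Milatovic and Truc's results}

We begin with a theorem of Sears type. Its hypothesis bears on the quadratic form and not on the potential; see \cite{BMS} for conditions of this nature on manifolds.

\begin{theo}\label{sears}
Let $p$ be an admissible length and let $r:V\to(0,1]$ satisfy $|dr|\leq p$. Suppose that the length $\hat p_{x,y}=\max(r_x,r_y)\,p_{x,y}$ is complete. If $H\in\Ha$ and $H\geq-Cr^{-2}$ for some $C\geq0$, then $H$ is essentially self-adjoint.
\end{theo}

\begin{demo}
Let $v\in l^2(V)$ satisfy $Hv=i\tau v$, with $\tau=\pm1$. Fix a vertex $o$ and an integer $n\geq1$, and put
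\[
\rho=d_{\hat p}(o,\cdot),\qquad\theta=-\tau\,(n-\rho)_+\in C_0(V).
\]
Choose $R$ so large that $R-\rho\geq1$ at all vertices in the support of $\theta$ or adjacent to it. The function $s=\min(r,(R-\rho)_+)$ has finite support, equals $r$ at these vertices, and satisfies $|ds|\leq p$. With $m=s^2$, we thus have on every edge
\begin{equation}\label{mtheta}
(m_x-m_y)^2\leq2(m_x+m_y)p_{x,y}^2,\qquad(\theta_x-\theta_y)^2\leq(m_x+m_y)p_{x,y}^2 .
\end{equation}
Set $\zeta=m+i\theta$ and $\varphi_t=\sqrt2\,m\,e^{-t\bar\zeta}\in C_0(V)$ for $t>0$. Consider the kernel
\[
K(x,y)=\int_0^\infty\overline{\varphi_t(x)}\,\varphi_t(y)\,dt=\frac{2m_xm_y}{\zeta_x+\bar\zeta_y},
\]
where the quotient is read as $0$ if $m_xm_y=0$. Since $K(x,x)=m_x\leq r_x^2$, the hypothesis on $H$ gives
\begin{equation}\label{low}
\sum_{x,y}h_{x,y}\bar v_xv_y\,K(x,y)=\int_0^\infty\langle H(\varphi_tv),\varphi_tv\rangle\,dt\geq-C\|v\|^2 .
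\end{equation}

Now write $K(x,y)=\frac12(\bar\zeta_x+\zeta_y)-e(x,y)$. If $m_x=m_y=0$, then $\zeta_x=\zeta_y=0$ and $e(x,y)=0$. Otherwise
\[
e(x,y)=\frac{|\zeta_x+\bar\zeta_y|^2-4m_xm_y}{2(\zeta_x+\bar\zeta_y)}
=\frac{(m_x-m_y)^2+(\theta_x-\theta_y)^2}{2(\zeta_x+\bar\zeta_y)} .
\]
Hence $e(x,x)=0$, and $|e(x,y)|\leq\frac32p_{x,y}^2$ on edges by (\ref{mtheta}). It follows that
\[
\Big|\sum_{x,y}h_{x,y}\bar v_xv_y\,e(x,y)\Big|\leq\frac32\|p\|_a^2\,\|v\|^2 .
\]
On the other hand, since $H$ is Hermitian,
\[
\sum_{x,y}h_{x,y}\bar v_xv_y\,\frac{\bar\zeta_x+\zeta_y}2=\mathrm{Re}\sum_x\bar\zeta_x\bar v_x(Hv)_x=-\sum_x(n-\rho_x)_+|v_x|^2 .
\]
All these sums are finite. Together with (\ref{low}), they give
\[
\sum_x(n-\rho_x)_+|v_x|^2\leq\Big(C+\frac32\|p\|_a^2\Big)\|v\|^2 .
\]
Letting $n\to\infty$, we get $v=0$, and Criterion \ref{crit} applies.
\end{demo}

\begin{coro}\label{quad}
Let $p$ be a complete admissible length and $o\in V$. If $H\in\Ha$ and $H\geq-C(1+d_p(o,\cdot))^2$ for some $C\geq0$, then $H$ is essentially self-adjoint.
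\end{coro}

\begin{demo}
Take $r=(1+d_p(o,\cdot))^{-1}$. Then $|dr|\leq p$, and $|d\log r|\leq\hat p$ by the mean value theorem. So $d_{\hat p}(o,\cdot)\geq\log(1+d_p(o,\cdot))$, and the balls of $d_{\hat p}$ are finite.
\end{demo}

\begin{rem}
Theorem \ref{sears} contains \cite[Theorem 3]{MT}, where $p$ is a multiple of an intrinsic length, the lower bound is imposed on the potential, and $\hat p$ is defined with a minimum.

In \cite{Mi2}, the bound $W\geq-C(1+d(o,\cdot))^2$ is allowed for an intrinsic metric $d$ which is bounded on edges and on whose balls $\mathrm{Deg}(x)=\omega_x^{-2}\sum_yc_{x,y}$ is bounded. For locally finite graphs this follows from Corollary \ref{quad}, without the bound on edges: take $p_{x,y}=d(x,y)+\max(\mathrm{Deg}(x),\mathrm{Deg}(y))^{-1/2}$.
\end{rem}

\section{Cut-off functions and weights of finite volume}

In this section we fix $w:V\to[0,\infty)$. Section 5 uses the case $w=0$. For $u:V\to[0,\infty)$ and $f\in C_0(V)$, set
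\[
q_u(f)=Q_u(f)-\sum_xw_xu_x^2|f_x|^2,\qquad N(f)=\sup_{u\in\B}q_u(f)\in[0,\infty).
\]
The expression $q_u(f)$ is homogeneous of degree two in $u$ and in $f$. For fixed $f$, it is a polynomial in finitely many values of $u$.

\begin{defi}
The function $w$ is \emph{confining} if there are nonnegative $f_n\in C_0(V)$ such that $N(f_n)\leq1$ and $f_n(x)\to\infty$ for every $x\in V$.
\end{defi}

\begin{theo}\label{dual}
The following are equivalent:
\begin{enumerate}
\item[(i)] $w$ is confining;
\item[(ii)] every $H\in\Ha$ such that $H\geq w-C$ for some constant $C$ is essentially self-adjoint;
\item[(iii)] $H_\omega$ is essentially self-adjoint for every weight $\omega\in l^2(V)$ such that $H_\omega\geq w$.
\end{enumerate}
\end{theo}

We need four lemmas. The first is the Agmon-type estimate used in \cite{NN,To,CTT3}.

\begin{lemm}\label{agmon}
Let $H\in\Ha$ with $H\geq w+1$, and let $Hv=0$. Then for every real $f\in C_0(V)$,
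\[
\sum_x(w_x+1)f_x^2|v_x|^2\leq Q_{|v|}(f).
\]
\end{lemm}

The second says that $q_u(f)$ is convex in $f^2$, which is classical, and also concave in $u^2$.

\begin{lemm}\label{convex}
For nonnegative functions $u,u'$ and nonnegative $f,g\in C_0(V)$,
\[
q_{\sqrt{u^2+u'^2}}(f)\geq q_u(f)+q_{u'}(f),\qquad q_u\big(\sqrt{f^2+g^2}\big)\leq q_u(f)+q_u(g).
\]
The first inequality also holds for complex $f$.
\end{lemm}

The third will serve to make a nonnegative function strictly positive.

\begin{lemm}\label{path}
For any vertices $o$ and $z$, there are a nonnegative $u\in C_0(V)$ and $C>0$ such that $q_u(f)\geq|f_z|^2-C|f_o|^2$ for all $f\in C_0(V)$.
\end{lemm}

The fourth is Ky Fan's minimax theorem \cite[Theorem 2]{Fan}, which we quote.

\begin{lemm}\label{fan}
Let $X$ be a compact Hausdorff space, $Y$ a set, and $\Psi:X\times Y\to\R$ continuous in the first variable. Suppose that for all $t\in[0,1]$, $u_1,u_2\in X$ and $f_1,f_2\in Y$, there are $u\in X$ and $f\in Y$ with
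\begin{align*}
\Psi(u,\cdot)&\geq t\Psi(u_1,\cdot)+(1-t)\Psi(u_2,\cdot),\\
\Psi(\cdot,f)&\leq t\Psi(\cdot,f_1)+(1-t)\Psi(\cdot,f_2).
\end{align*}
Then $\max_X\inf_Y\Psi=\inf_Y\max_X\Psi$.
\end{lemm}

\begin{demo}[Proof of Lemma \ref{agmon}]
The matrix $s_{x,y}=\mathrm{Re}(h_{x,y}\bar v_xv_y)$ is symmetric and its rows sum to zero. Therefore
\[
\langle H(fv),fv\rangle=\sum_{x,y}s_{x,y}f_xf_y=-\frac12\sum_{x,y}s_{x,y}(f_x-f_y)^2\leq Q_{|v|}(f).
\]
It remains to use $H\geq w+1$.
\end{demo}

\begin{demo}[Proof of Lemma \ref{convex}]
By the Cauchy--Schwarz inequality,
\[
(u_x^2+u_x'^2)^{1/2}(u_y^2+u_y'^2)^{1/2}\geq u_xu_y+u'_xu'_y .
\]
This gives the first claim. For the second, expand $(f_x-f_y)^2=f_x^2+f_y^2-2f_xf_y$ and apply the same inequality to $f$ and $g$. The term containing $w$ is additive in both cases.
\end{demo}

\begin{demo}[Proof of Lemma \ref{path}]
For $z=o$, take $u=0$ and $C=1$. Suppose that $u$ and $C$ have been found for a vertex $x$, and let $z\sim x$. For $u'=\one_x+\varepsilon\one_z$, the inequality $|f_x-f_z|^2\geq\frac12|f_z|^2-|f_x|^2$ gives
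\[
q_{u'}(f)\geq\Big(\frac{\varepsilon a_{x,z}}2-\varepsilon^2w_z\Big)|f_z|^2-(\varepsilon a_{x,z}+w_x)|f_x|^2 .
\]
Taking $\varepsilon>0$ small and multiplying $u'$ by a constant, we get $q_{u'}(f)\geq|f_z|^2-C'|f_x|^2$ with $C'>0$. By Lemma \ref{convex}, the function $(u'^2+C'u^2)^{1/2}$ and the constant $CC'$ work for $z$. Since $G$ is connected, every vertex is reached.
\end{demo}

\begin{demo}[Proof of Theorem \ref{dual}]
Assume (i), and let $H$ be as in (ii). After adding a constant, $H\geq w+1$. If $v\in l^2(V)$ and $Hv=0$, Lemma \ref{agmon} gives $\|f_nv\|^2\leq q_{|v|}(f_n)\leq\|v\|^2$. Hence $v=0$, and (ii) follows. Clearly (ii) implies (iii).

Suppose now that $w$ is not confining. We construct a weight contradicting (iii).

\smallskip\noindent\emph{First step: choice of a vertex.} For $z\in V$, let
\[
Y_z=\{f\in C_0(V);\ f\geq0,\ f_z=1\},\qquad\gamma_z=\inf_{Y_z}N .
\]
Suppose that all the $\gamma_z$ vanish, and enumerate $V=\{z_1,z_2,\dots\}$. Given $n$, there are nonnegative $g_1,\dots,g_n\in C_0(V)$ with $g_j(z_j)=n$ and $N(g_j)\leq1/n$. By Lemma \ref{convex}, $f_n=(\sum_jg_j^2)^{1/2}$ satisfies $N(f_n)\leq1$. Also $f_n\geq n$ at $z_1,\dots,z_n$, so $w$ would be confining. Hence $\gamma_o>0$ for some vertex $o$.

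\smallskip\noindent\emph{Second step: minimax.} The set $\B$ is closed in $[0,1]^V$, so it is compact for pointwise convergence. We apply Lemma \ref{fan} to $\Psi(u,f)=q_u(f)$ on $\B\times Y_o$. By Lemma \ref{convex}, its hypotheses hold with
\[
u=(tu_1^2+(1-t)u_2^2)^{1/2},\qquad f=(tf_1^2+(1-t)f_2^2)^{1/2}.
\]
We obtain a single $u\in\B$ such that $q_u\geq\gamma_o$ on $Y_o$. We claim that
\begin{equation}\label{sub}
q_u(f)\geq\gamma_o|f_o|^2\qquad\text{for all }f\in C_0(V).
\end{equation}
By homogeneity this holds for $|f|+\varepsilon\one_o$, $\varepsilon>0$. Letting $\varepsilon\to0$ and using $q_u(f)\geq q_u(|f|)$ proves the claim.

\smallskip\noindent\emph{Third step: strict positivity.} For each $z$, let $u^z$ and $C_z$ be given by Lemma \ref{path}. Choose $\kappa_z>0$ with $\sum_z\kappa_zC_z\leq\gamma_o$ and $\sum_z\kappa_z\|u^z\|^2<\infty$, and define
\[
\omega=\Big(u^2+\sum_z\kappa_z(u^z)^2\Big)^{1/2}\in l^2(V).
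\]
Apply Lemma \ref{convex} to the partial sums and pass to the limit. With (\ref{sub}), this gives
\begin{equation}\label{strict}
q_\omega(f)\geq\sum_z\kappa_z|f_z|^2\qquad\text{for all }f\in C_0(V).
\end{equation}
If $\omega_z$ were zero, we would have $q_\omega(\one_z)=0$, contrary to (\ref{strict}). So $\omega$ is a weight. By (\ref{ground}) and (\ref{strict}), $H_\omega\geq w+\kappa/\omega^2$.

\smallskip\noindent\emph{Fourth step: conclusion.} By (\ref{ground}), $\omega\in\ker H_\omega^\star$. If $H_\omega$ were essentially self-adjoint, there would be $g_n\in C_0(V)$ with $g_n\to\omega$ and $H_\omega g_n\to0$ in $l^2(V)$. Then
\[
0=\lim_n\langle H_\omega g_n,g_n\rangle\geq\lim_n\kappa_o\,\omega_o^{-2}|g_n(o)|^2=\kappa_o>0,
\]
which is impossible. Thus (iii) fails.
\end{demo}

\section{Metrically complete graphs}

We can now prove the main result.

\begin{theo}\label{main}
Let $G$ be an infinite, connected, locally finite graph and let $a:E\to(0,\infty)$. The following are equivalent:
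\begin{enumerate}
\item[(i)] $(G,a)$ is spectrally complete;
\item[(ii)] every $H\in\Ha$ that is bounded from below is essentially self-adjoint;
\item[(iii)] every Schr\"odinger operator $\Delta_{1,a}+W$ that is bounded from below on $C_0(V)$ is essentially self-adjoint;
\item[(iv)] every Laplacian $\Delta_{\omega,c}$ associated with $a$ is essentially self-adjoint;
\item[(v)] at least one Laplacian associated with $a$ has a complete intrinsic length.
\end{enumerate}
\end{theo}

\begin{demo}
Corollary \ref{quad} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is obvious. Since $H_\omega\geq0$, we have (iii)$\Rightarrow$(iv).

Assume (iv). By Theorem \ref{dual}, $w=0$ is confining. For this $w$ we have $2N(f)=\|\,|df|\,\|_a^2$. So, given a vertex $o$, there are $f_j\in C_0(V)$ with $f_j(o)\geq4^j$ and $\|\,|df_j|\,\|_a\leq\sqrt2$. Choose a length $p^0$ with $\sum_Ea\,(p^0)^2<\infty$; it is admissible. Put
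\[
p=p^0+\sum_{j\geq1}2^{-j}|df_j| .
\]
Then $\|p\|_a<\infty$, and $p$ is finite on each edge by (\ref{edge}). If $x$ is outside the finite support of $f_j$, then $d_p(o,x)\geq2^{-j}f_j(o)\geq2^j$. Hence all balls are finite, which proves (i).

Proposition \ref{schur} gives (v)$\Rightarrow$(i). Conversely, let $p$ be complete and admissible, scaled so that the matrix $A=(a_{x,y}p_{x,y}^2)$ has norm less than $1$. The function $\omega=\sum_{n\geq0}A^n\one_o$ is strictly positive because $G$ is connected, and $A\omega\leq\omega$. This says that $\sum_ya_{x,y}\omega_x\omega_yp_{x,y}^2\leq\omega_x^2$, which is (v).
\end{demo}

\begin{rem}
Once the weight in (v) has been constructed, (iii) can also be deduced from \cite{GKS,KMN}. The main point of Theorem \ref{main} is the converse, (iv)$\Rightarrow$(i). Like the theorems of \cite{To} quoted in the introduction, it concerns all the operators with a given $a$. A particular one may be essentially self-adjoint for other reasons, as $\Delta_{1,a}$ always is \cite[Theorem 3.1]{To}.
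\end{rem}

We next make the condition explicit. Call $G$ \emph{sparse} if, for some integer $k$, its edges can be oriented so that at most $k$ of them leave each vertex. Trees are sparse: orient the edges towards a root. Planar graphs are sparse too, since every finite planar graph has a vertex of degree at most $5$, and one concludes by induction and compactness.

\begin{theo}\label{explicit}
\begin{enumerate}
\item If the length $a_{x,y}^{-1/2}(\deg x\,\deg y)^{-1/4}$ is complete, then $(G,a)$ is spectrally complete.
\item If $(G,a)$ is spectrally complete, then $\delta_a$ is complete. For graphs of bounded degree the two properties are equivalent.
\item If $G$ is sparse, then $(G,a)$ is spectrally complete if and only if there is a complete length $p$ such that
\[
\sum_{y\sim x}a_{x,y}^2\,p_{x,y}^4\leq1\qquad\text{for all }x\in V .
\]
In particular, it is enough that $a_{x,y}^{-1/2}\max(\deg x,\deg y)^{-1/4}$ be complete.
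\end{enumerate}
\end{theo}

\begin{demo}
The length in 1 is intrinsic for the Laplacian associated with $a$ whose weight is $\omega=\sqrt{\deg}$. Statement 2 follows from (\ref{edge}) and from 1.

For 3, let $A=(a_{x,y}p_{x,y}^2)$ and $M=\sup_x\|A\one_x\|=\sup_x(\sum_yA_{x,y}^2)^{1/2}$. Clearly $M\leq\|p\|_a^2$. Summing over the oriented edges $x\to y$, we have for $u\in\B$
\[
\sum_{x\to y}A_{x,y}u_xu_y\leq\Big(\sum_{x\to y}u_x^2\Big)^{1/2}\Big(\sum_{x\to y}A_{x,y}^2u_y^2\Big)^{1/2}\leq\sqrt k\,M .
\]
So $\|p\|_a^2\leq2\sqrt k\,M$, and $p$ is admissible exactly when $M<\infty$. We conclude by scaling.
\end{demo}

To test these criteria we use graphs with radial symmetry. Let $S_n$ be the set of vertices at combinatorial distance $n$ from a vertex $o$, and $E_n$ the set of edges between $S_n$ and $S_{n+1}$. The sufficiency part of the next statement is a block form of Wouk's test; compare \cite{Jo}.

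\begin{prop}\label{radial}
Suppose that $E=\bigcup_nE_n$, that $\sum_{y\in S_{n+1}}a_{x,y}=k_n^+$ for all $x\in S_n$, and that $\sum_{x\in S_n}a_{x,y}=k_n^-$ for all $y\in S_{n+1}$. Let $t_n=(k_n^+k_n^-)^{-1/4}$. Then $(G,a)$ is spectrally complete if and only if $\sum_nt_n=\infty$.
\end{prop}

\begin{demo}
The sum of $a$ over $E_n$ is
\[
T_n=|S_n|k_n^+=|S_{n+1}|k_n^-=t_n^{-2}\sqrt{|S_n||S_{n+1}|}.
\]
It follows that the length equal to $t_n/\sqrt2$ on $E_n$ is intrinsic for the weight equal to $|S_n|^{-1/2}$ on $S_n$. This length is complete if $\sum t_n=\infty$.

Suppose that $\sum t_n<\infty$, and let $p$ be admissible. Define $u\in l^2(V)$ by $u=((t_{n-1}+t_n)/|S_n|)^{1/2}$ on $S_n$, with $t_{-1}=0$. Then $u_xu_y\geq1/(t_nT_n)$ on $E_n$. The averages $\bar p_n=T_n^{-1}\sum_{E_n}ap$ satisfy, by Jensen's inequality,
\[
\sum_n\frac{\bar p_n^{\,2}}{t_n}\leq\sum_{\{x,y\}\in E}a_{x,y}p_{x,y}^2u_xu_y<\infty .
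\]
So $\sum\bar p_n<\infty$ by the Cauchy--Schwarz inequality. Under the probability $a/T_n$ on $E_n$, the two endpoints are uniformly distributed on $S_n$ and $S_{n+1}$. The mean of $d_p(o,\cdot)$ on $S_{n+1}$ therefore exceeds its mean on $S_n$ by at most $\bar p_n$. Thus some ball meets every $S_n$, and $p$ is not complete.
\end{demo}

\begin{rem}
Let $a\equiv1$ and $\beta>0$, and consider the tree in which each vertex of $S_n$ has $b_n=\lceil(n+1)^\beta\rceil$ children. It is spectrally complete exactly when $\beta\leq4$. For any metric that is intrinsic for $\Delta_{1,1}$, each vertex of $S_n$ has a child at distance at most $b_n^{-1/2}$. So for $\beta>2$ there is a ray of finite length, along which the degree is unbounded. For $2<\beta\leq4$, all the semibounded operators $\Delta_{1,1}+W$ are thus essentially self-adjoint, although $\Delta_{1,1}$ satisfies none of the completeness hypotheses of \cite{HKMW,GKS,Sch,KMN}.

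For an example of a Laplacian, take $\beta=4$, $\omega=1/n!$ on $S_n$ and $c_{x,y}=\omega_x\omega_y$. Every metric intrinsic for $\Delta_{\omega,c}$ has a ray of length at most $\sum(n+1)^{-3/2}$. All rays have finite volume, so the criterion of Keller and Lenz \cite{KL} does not apply either. By Theorem \ref{main}, $\Delta_{\omega,c}$ is essentially self-adjoint.
\end{rem}

\begin{rem}
Neither exponent $1/4$ in Theorem \ref{explicit} can be replaced by any $s\in[0,1/4)$. On the tree above, choose $\beta>4$ with $\beta s\leq1$. Then $\max(\deg x,\deg y)^{-s}$ is complete, but the tree is not spectrally complete.

Next let $|S_n|=\lceil(n+1)^\beta\rceil$, join every vertex of $S_n$ to every vertex of $S_{n+1}$, and take $a\equiv1$. This graph is spectrally complete exactly when $\beta\leq2$, whereas $(\deg x\,\deg y)^{-s}$ is complete whenever $2\beta s\leq1$. The case $s=0$ shows that the bound on the degree cannot simply be deleted from \cite[Theorems 6.1 and 6.2]{To}.
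\end{rem}

\section{Metrically non complete graphs}

Let $p$ be a length with $\|p\|_a\leq1$ which is not complete. We denote by $D(x)$ the distance from $x$ to $\widehat V\setminus V$, where $\widehat V$ is the completion of $(V,d_p)$. Then $0<D<\infty$ and $|dD|\leq p$. For small $t>0$, set
\[
L_1(t)=\log\frac1t,\quad L_{j+1}=\log L_j,\quad P_j=L_1L_2\cdots L_j,\quad\sigma_k=\sum_{j=1}^k\frac1{P_j}.
\]
Note that $\sigma_k=-tP_k'/P_k$.

\begin{theo}\label{log}
Let $k\geq1$, and let $w:V\to\R$ be bounded from below and satisfy
\[
w(x)\geq\frac{1-\sigma_k(D(x))}{2D(x)^2}-C
\]
for a constant $C$, whenever $D(x)$ is small enough. Then every $H\in\Ha$ with $H\geq w$ is essentially self-adjoint.
\end{theo}

In contrast with the continuous case \cite{NN}, the ratio $D(x)/D(y)$ may be arbitrarily large on an edge. We handle this with an inequality on difference quotients that is familiar from the theory of monotone matrix functions. The lemma also dispenses with the regularity of the graph assumed in \cite{CTT2}.

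\begin{lemm}\label{loewner}
Let $w\geq0$, let $H\in\Ha$ with $H\geq w+1$, and let $v\in l^2(V)$ satisfy $Hv=0$. Let $\phi:[0,\infty)\to(0,\infty)$ be continuous, increasing and concave, and suppose that $F(t)=\int_0^t\phi^{-2}$ is bounded. Then
\[
\sum_x(w_x+1)F(D_x)^2|v_x|^2\leq\frac12\sum_xF'(D_x)^2|v_x|^2 .
\]
\end{lemm}

\begin{demo}
On an interval $[s,t]$, the function $\phi$ lies above its chord. Integrating the inverse square of the chord gives $F(t)-F(s)\leq(t-s)/(\phi(s)\phi(t))$. For $\varepsilon>0$, the function $f=(F(D)-\varepsilon)_+$ therefore satisfies
\[
|f_x-f_y|^2\leq p_{x,y}^2F'(D_x)F'(D_y)
\]
on every edge. Since $F'$ is bounded and $\|p\|_a\leq1$, we obtain
\begin{equation}\label{Qf}
Q_{|v|}(f)\leq\frac12\|F'(D)v\|^2 .
\end{equation}

We now approximate $f$ by functions of finite support. On $\Omega=\{f>0\}$, the function $D$ has a positive lower bound. As $D$ tends to $0$ along any ray of finite length, $\Omega$ contains no such ray. Let $\Omega_1,\Omega_2,\dots$ be the connected components of the subgraph induced on $\Omega$. By the Hopf--Rinow theorem, each $\Omega_j$ has finite balls for its own path metric $d_j$. Choose $o_j\in\Omega_j$ and set $\rho=j+d_j(o_j,\cdot)$ on $\Omega_j$. Define $f_n=(1-\rho/n)_+f$ on $\Omega$, and $f_n=0$ elsewhere.

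Then $f_n\in C_0(V)$, $f_n$ increases to $f$, and
\[
|df_n|\leq|df|+\frac{\sup F}n\,p .
\]
Indeed, $|d\rho|\leq p$ on edges inside $\Omega$, and $|df_n|\leq|df|$ on all other edges. By Minkowski's inequality, $\limsup_nQ_{|v|}(f_n)\leq Q_{|v|}(f)$. We apply Lemma \ref{agmon} to $f_n$, use (\ref{Qf}), and let first $n\to\infty$ and then $\varepsilon\to0$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{log}]
Write $P=P_{k+1}$ and $\sigma=\sigma_{k+1}=\sigma_k+1/P$. For small $t$, let
\[
F=t\sqrt P,\qquad\text{so that}\quad F'=\sqrt P\,(1-\sigma/2),
\]
and let $\phi=(F')^{-1/2}$. Write $\phi(t)=\Phi(s)$ with $s=\log(1/t)$. As $s\to\infty$, we have $\sigma\sim1/s$, $\Phi'/\Phi\sim-1/(4s)$ and $\Phi''/\Phi=O(s^{-2})$. Moreover $t\phi'=-\Phi'$ and $t^2\phi''=\Phi''+\Phi'$. So we can fix $t_0<1/2$ such that, on $(0,2t_0]$,
\[
L_{k+1}\geq1,\quad\phi'>0,\quad\phi''<0,\quad\sigma\leq\min(1,2/L_1),\quad\sigma^2/4\leq1/P .
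\]
Beyond $2t_0$, extend $\phi$ by its tangent line and $F$ by $F'=\phi^{-2}$. Then $F$ is bounded, increasing and concave.

Put $U(t)=(1-\sigma_k(t))/t^2$ for $t\leq t_0$, and $U(t)=1/t^2$ for $t>t_0$. Then $U\geq0$ and
\begin{equation}\label{ode}
F'^2=P\,(1-\sigma+\sigma^2/4)\leq UF^2\qquad\text{on }(0,t_0].
\end{equation}
After adding a constant to $H$, we may assume that $H\geq\frac12U(D)+1$. Let $v\in l^2(V)$ satisfy $Hv=0$. For $0<\eta\leq t_0$, we apply Lemma \ref{loewner} to $\phi(\cdot+\eta)$, that is, to $F_\eta(t)=F(t+\eta)-F(\eta)$. This gives
\begin{equation}\label{eta}
2\sum_xF_\eta(D_x)^2|v_x|^2\leq\sum_xR_\eta(D_x)|v_x|^2,\qquad R_\eta=\big((F_\eta')^2-UF_\eta^2\big)_+ .
\end{equation}

By concavity, $F_\eta(t)\geq tF'_\eta(t)$. Hence $R_\eta(t)=0$ for $t>t_0$, while for $t\leq t_0$
\[
R_\eta(t)\leq\sigma_k(t)F'(\eta)^2\leq\sigma(t)P(\eta).
\]
If $\eta\leq t\leq t_0$, we also have $F'_\eta(t)\leq F'(t)$ and $F_\eta(t)\geq F(t)-F(\eta)\geq0$. By (\ref{ode}), and since $P$ is decreasing,
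\[
R_\eta(t)\leq2U(t)F(t)F(\eta)\leq\frac{2\eta}tP(\eta).
\]
Consider the measure $d\nu=d\eta/(\eta P(\eta))$ on $(0,t_0]$. Using the second bound for $\eta\leq t$ and the first for $\eta>t$, we get for $t\leq t_0$
\[
\int R_\eta(t)\,d\nu(\eta)\leq2+\sigma(t)\log\frac{t_0}t\leq4 .
\]
So the right side of (\ref{eta}) has $\nu$-integral at most $4\|v\|^2$. By concavity again, $F_\eta\geq F_{t_0}$, so the left side is at least $2\|F_{t_0}(D)v\|^2$ for every $\eta$. But $\nu$ has infinite mass, since its density is $-L_{k+2}'$. Therefore $v=0$, and Criterion \ref{crit} applies.
\end{demo}

\begin{rem}
By Proposition \ref{schur}, Theorem \ref{log} applies to $\Delta_{\omega,c}+W$, with or without a magnetic field, for any non complete intrinsic length, taking $w=W$. It thus improves the condition $W\geq1/(2D^2)-C$ of \cite[Theorem 1]{MT}.
\end{rem}

\begin{rem}
For every $k\geq1$ and $\varepsilon>0$, Theorem \ref{log} becomes false if $\sigma_k$ is replaced by $\tilde\sigma=\sigma_k+\varepsilon/P_k$. Take the path with vertices $n\geq n_0$, where $n_0$ is large, and set
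\[
p_{n,n+1}=\frac1{n(n+1)},\qquad a=\frac1{2p^2}.
\]
Then $\|p\|_a\leq1$ and $D(n)=1/n$. Let $\psi(x)=x^{1/2}\big((P_kL_k^\varepsilon)(1/x)\big)^{-1/2}$ and $\omega_n=\psi(n)/n$, so that $\omega\in l^2(V)$. Define $w=(\Delta_{\omega,c}D)/D$, where $c_{x,y}=a_{x,y}\omega_x\omega_y$. For $n>n_0$, a direct computation and Taylor's formula give
\[
w_n=\frac{n^3}2\,\frac{\psi(n+1)-\psi(n-1)}{\psi(n)}=\frac{1-\tilde\sigma(D(n))}{2D(n)^2}+O(1).
\]
Also $w_{n_0}>0$, so $\inf w>0$ when $n_0$ is large. The operator $H_\omega-w$ annihilates $\omega D$, so it equals $H_{\omega D}$, which is nonnegative. Thus $H_\omega\geq w$. Since $H_\omega\omega=0$, Criterion \ref{crit} shows that $H_\omega$ is not essentially self-adjoint.
\end{rem}

\end{document}
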